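\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\dz}[1]{\operatorname{dist}(#1,\bbZ)}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\Box}{\square}

\begin{document}

\title[The spectral gap of a semipositive line bundle]{The spectral gap for high powers of a semipositive line bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
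Let $L$ be a line bundle on a compact complex $n$-fold, with curvature that is semipositive everywhere and positive somewhere. We show that the first positive eigenvalue of the Kodaira Laplacian on $L^k$ can tend to zero faster than any prescribed sequence. The polynomial form of Siu's eigenvalue conjecture is therefore false. A polynomial bound does hold once $O(k^{n-2})$ eigenvalues are set aside, and after a twist by the canonical bundle the first eigenvalue is at least $c/\log k$. Both statements are sharp.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $(X,\omega)$ be a compact connected Hermitian manifold of complex dimension $n\ge2$, and let $L\to X$ be a holomorphic line bundle with a smooth Hermitian metric. We write $\Theta$ for its curvature, regarded as a real $(1,1)$-form. Our standing hypothesis is
\begin{equation}\label{qp}
\Theta\ge 0\ \text{everywhere, and}\ \Theta>0\ \text{at some point.}
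\end{equation}
Given a second Hermitian holomorphic line bundle, $E$, we study the bottom of the spectrum of the Kodaira Laplacian
\[
\Box_k=\dbar^*\dbar:\ C^\infty(X,L^k\otimes E)\to C^\infty(X,L^k\otimes E)
\]
as $k\to\infty$. Its kernel is the space of holomorphic sections. Denote by $\lambda_k(E)$ the smallest positive eigenvalue, and by $\calN_k(E,\tau)$ the number of eigenvalues in $(0,\tau]$, counted with multiplicity. We omit $E$ when it is trivial. By the min-max principle, a change of $\omega$ or of the metric on $E$ affects the eigenvalues only by bounded factors.

When $\Theta>0$ everywhere, the Bochner--Kodaira formula gives $\lambda_k(E)\ge ck$ for large $k$. In the course of his work on the Grauert--Riemenschneider conjecture, Siu \cite{Si1} conjectured that (\ref{qp}) implies $\inf_k\lambda_k>0$. This was disproved by Donnelly \cite{Do}. Hsiao and Marinescu \cite{HM} later showed that a much weaker estimate,
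\begin{equation}\label{poly}
\lambda_k\ge k^{-N}\quad\text{for some $N$ and all large $k$,}
\end{equation}
is enough to give a complete expansion of the Bergman kernel on the set where $\Theta>0$. This leaves the polynomial form of Siu's problem: does (\ref{qp}) imply (\ref{poly})? (See the discussion of spectral gaps in \cite{HM}.)

For Riemann surfaces on which $\Theta$ vanishes to finite order, a gap that grows as a power of $k$ was obtained by Marinescu and Savale \cite{MS}. In higher dimensions one has the following case of Berndtsson's eigenvalue estimate:

\begin{lemma}\cite{Be}\label{Bern}
Let $S$ be a compact Hermitian manifold of dimension $d\ge1$, and let $L$ and $G$ be Hermitian holomorphic line bundles on $S$, with $L$ semipositive. The Kodaira Laplacian on $(0,1)$-forms with values in $L^k\otimes G$ has $O(k^{d-1})$ eigenvalues in $[0,1]$.
\end{lemma}

Since $\dbar$ maps eigensections to eigenforms, this implies $\calN_k(E,1)=O(k^{n-1})$. It does not say how small these eigenvalues can be. Our first result is that they obey no lower bound whatsoever.

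\begin{theorem}\label{One}
Let $(\epsilon_k)$ be any sequence of positive numbers.
\begin{enumerate}
\item For each $n\ge2$ there is a projective $n$-fold $X$ with a line bundle $L$ satisfying (\ref{qp}), such that
\[
\calN_k(\epsilon_k)\ge\binom{k+n-2}{n-2}\quad\text{for infinitely many $k$.}
\]
\item For each $n\ge4$ there is such a pair with $\lambda_k\le\epsilon_k$ for all large $k$.
\end{enumerate}
In both cases the metrics are real analytic and $\Theta>0$ outside a smooth hypersurface.
\end{theorem}

So (\ref{poly}) fails, and in general it cannot be rescued by passing to a subsequence. The examples depend on real parameters, and the failure is a small divisor phenomenon. For $n=2$ there is one parameter, and we will see in Proposition \ref{surface} that, when it is irrational, (\ref{poly}) fails precisely if it is a Liouville number.

The number of eigenvalues in part (1) has the largest possible order of growth. In other words, the polynomial conjecture is true apart from $O(k^{n-2})$ exceptions:

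\begin{theorem}\label{Two}
Under the hypothesis (\ref{qp}), for every $E$ there are constants $N$ and $C$ such that
\[
\calN_k(E,k^{-N})\le Ck^{n-2}\quad\text{for all large $k$.}
\]
\end{theorem}

For the adjoint bundles there are no exceptions, and Siu's original conjecture is off by exactly one logarithm:

\begin{theorem}\label{Three}
Under the hypothesis (\ref{qp}) there is a constant $c>0$ such that
\[
\lambda_k(K_X)\ge \frac{c}{\log k}\quad\text{for all $k\ge3$.}
\]
On the blow-up of $\bbP^1\times\bbP^1$ at a point there is a line bundle satisfying (\ref{qp}) for which $\lambda_k(K_X)\le C/\log k$ for all large $k$.
\end{theorem}

Note that $X$ is not assumed to be K\"ahler in Theorems \ref{Two} and \ref{Three}.

\medskip
\textit{Plan of the proofs.}
The manifolds of Theorem \ref{One} are projective bundles over an elliptic curve. They belong to a classical family of examples of nef and big line bundles with base points, see \cite[\S2.3]{La}. A torus acts on them, and on certain weight spaces the spectrum is governed by a flat line bundle on the curve. That nearly trivial flat bundles produce small divisors is familiar from Ueda's theory \cite{Ue}. The pair of numbers used for part (2) is of the type constructed by Khintchine \cite{Kh}.

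For Theorem \ref{Two} we imitate the algebraic proof that $h^1(L^k)=O(k^{n-2})$ when $L$ is nef and big. On a modification of $X$ there is a uniform gap for forms vanishing along a fixed divisor. We remove the components of this divisor one at a time, using a version of the long exact sequence in which cohomology is replaced by a cluster of low-energy forms. Each step costs a power of $k$ in the threshold, and Lemma \ref{Bern}, in dimension $n-1$, bounds the number of exceptions.

Theorem \ref{Three} uses the device, standard in analytic proofs of the Kawamata--Viehweg theorem, of adding a small multiple of a singular weight. Since eigenforms cannot concentrate on sets of super-polynomially small measure, a multiple of size $1/\log k$ changes their norms only by a bounded factor.

\section{Projective bundles over an elliptic curve}\label{ruled}

Let $\Sigma=\bbC/(\bbZ+i\bbZ)$, with its Euclidean K\"ahler form $\omega_\Sigma$. For $t\in\bbR$ let $F(t)$ be the unitary flat line bundle whose sections are the functions satisfying
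\[
g(z+1)=e^{2\pi it}g(z),\qquad g(z+i)=g(z).
\]
By Fourier series, the eigenvalues of the Kodaira Laplacian of $F(t)$, both on sections and on $(0,1)$-forms, are
\begin{equation}\label{flat}
2\pi^2\bigl((t+m)^2+l^2\bigr),\qquad m,l\in\bbZ.
\end{equation}
In particular $F(t)$ has no holomorphic sections if $t\notin\bbZ$. Taking $g=e^{2\pi i\sigma\operatorname{Re}z}$, with $\sigma\in t+\bbZ$ of least modulus, we obtain a smooth section such that
\begin{equation}\label{gsec}
|g|=1,\qquad |\dbar g|^2\le 20\,\dz{t}^2
\end{equation}
at every point.

\subsection{The test sections}
Fix an ample line bundle $B\to\Sigma$, with a metric whose curvature is a positive constant multiple of $\omega_\Sigma$. Given $t=(t_1,\dots,t_{n-1})\in\bbR^{n-1}$, set
\[
V=B\oplus F(t_1)\oplus\dots\oplus F(t_{n-1}).
\]
Let $p:X\to\Sigma$ be the bundle of one-dimensional quotients of $V$, and let $L=\calO(1)$. Thus $\dim X=n$ and $H^0(X,L^k)=H^0(\Sigma,\Sym^kV)$.

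The homogeneous coordinates on the fibers are holomorphic sections $\xi$ of $L\otimes p^*B^{-1}$ and $\zeta_i$ of $L\otimes p^*F(t_i)^{-1}$. We give $L$ the metric for which $|\xi|^2+\sum|\zeta_i|^2=1$. In flat unitary frames for the $F(t_i)$, and a frame for $B$ of squared norm $e^{-\varphi_B}$, we have
\[
\Theta=i\del\dbar\log\Bigl(e^{\varphi_B}|\xi|^2+\sum|\zeta_i|^2\Bigr).
\]
This form is semipositive. It is the sum of the Fubini--Study form on the vertical spaces and a horizontal form, namely $|\xi|^2$ times the pull-back of the curvature of $B$. Hence it is positive outside the smooth hypersurface $Z=\{\xi=0\}$. As K\"ahler form on $X$ we take $\omega=\Theta+p^*\omega_\Sigma$.

\begin{lemma}\label{weights}
For every $\tau>0$, $\calN_k(\tau)$ is at least the number of $a\in\bbZ_{\ge0}^{n-1}$ such that
\[
a_1+\dots+a_{n-1}=k\quad\text{and}\quad 0<20\,\dz{a\cdot t}^2\le\tau.
\]
\end{lemma}

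\begin{proof}
The torus $(S^1)^{n-1}$ acts on $V$ by scalars on the summands $F(t_i)$. It therefore acts on $X$ and $L$ by holomorphic isometries, and $\Box_k$ preserves each weight space.

Let $a$ be as in the statement, and consider the weight space with the same weight as $\zeta^a=\prod\zeta_i^{a_i}$. Because the $a_i$ add up to $k$, the corresponding summand of $\Sym^kV$ is $F(a\cdot t)$. This bundle has no holomorphic sections, so $\Box_k$ has no kernel on this weight space.

Now let $g$ be the section (\ref{gsec}) of $F(a\cdot t)$. Then $u=(p^*g)\,\zeta^a$ is a smooth section of $L^k$ in our weight space, and $\dbar u=(p^*\dbar g)\,\zeta^a$. Since $\omega\ge p^*\omega_\Sigma$, we have the pointwise bound
\[
|\dbar u|^2\le 20\,\dz{a\cdot t}^2\,|u|^2.
\]
The lowest eigenvalue on the weight space thus lies in $(0,\tau]$. Different values of $a$ give orthogonal weight spaces.
\end{proof}

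\subsection{Proof of Theorem \ref{One}}
We may assume that $(\epsilon_k)$ is decreasing. Choose recursively a sequence $q_1,q_2,\dots$ of powers of $2$ such that
\[
q_{j+1}\ge 4q_j,\qquad 20\,\bigl(2q_j/q_{j+2}\bigr)^2\le\epsilon_{q_{j+1}},
\]
and let
\[
t'=\sum_{j\ \text{odd}}\frac1{q_j},\qquad t''=\sum_{j\ \text{even}}\frac1{q_j}.
\]
Write $t^{(j)}$ for whichever of these two sums contains the term $1/q_j$. Modulo $\bbZ$, the number $q_jt^{(j)}$ equals $\sum_{i\ge1}q_j/q_{j+2i}$, which lies in $(0,2q_j/q_{j+2}]\subset(0,1/2)$. Therefore
\begin{equation}\label{liou}
0<20\,\dz{q_jt^{(j)}}^2\le\epsilon_{q_{j+1}}\le\epsilon_k\quad\text{for all $k\le q_{j+1}$.}
\end{equation}

For part (1) take $t=(t',\dots,t')$ and $k=q_j$ with $j$ odd. Each of the $\binom{k+n-2}{n-2}$ multi-indices of length $k$ has $a\cdot t=q_jt'$. The claim follows from Lemma \ref{weights} and (\ref{liou}).

For part (2) take $t=(t',t'',0,\dots,0)$, which has at least one zero entry as $n\ge4$. Given $k\ge q_1$, let $j$ be such that $q_j\le k<q_{j+1}$. We apply Lemma \ref{weights} to
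\[
a=(q_j,0,k-q_j,0,\dots,0)\quad\text{or}\quad a=(0,q_j,k-q_j,0,\dots,0),
\]
according as $j$ is odd or even. Then $a\cdot t=q_jt^{(j)}$, and (\ref{liou}) gives $\lambda_k\le\epsilon_k$. \qed

\section{Counting the exceptional eigenvalues}\label{count}

In this section $Y$ is a compact Hermitian manifold, and $L$ and $G$ are Hermitian holomorphic line bundles on it. We write $\Box=\dbar^*\dbar+\dbar\dbar^*$ for the Laplacian on forms with values in $L^k\otimes G$. The $L^2$ norm is $\norm{\cdot}$, and $|f|_j$ is the supremum of the covariant derivatives of $f$ of order at most $j$.

We take $k\ge2$ throughout. The notation $P\lesssim Q$ means that $P\le k^bQ$, with an exponent $b$ depending only on the fixed geometric data and the number of derivatives involved. Constant factors are absorbed in this notation.

\begin{lemma}\label{ell}
For each $j$ there is an integer $l$ such that every smooth $(0,q)$-form $f$ with values in $L^k\otimes G$ satisfies
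\[
|f|_j\lesssim\sum_{i=0}^l\norm{\Box^if}.
\]
In particular $|f|_j\lesssim\norm f$ if $f$ is a sum of eigenforms with eigenvalues at most $1$.
\end{lemma}

\begin{proof}
Around any point take a geodesic ball of radius $r_0/k$, with $r_0$ small and fixed. Trivialize the bundles by radial parallel transport, and rescale the ball to unit size. The curvature of $L^k\otimes G$ and its derivatives are $O(k)$. Hence $k^{-2}\Box$ becomes a uniformly elliptic operator whose coefficients are bounded, with all their derivatives, independently of $k$ and of the point. Interior elliptic estimates and the Sobolev embedding theorem bound the derivatives of $f$ at the center. Undoing the rescaling introduces only powers of $k$.
\end{proof}

\subsection{Restriction to a hypersurface}
The space of $\dbar$-closed $(0,1)$-forms is invariant under $\Box$. Let $\calH_k(Y,G;\tau)$ be the span of the closed eigenforms with eigenvalue in $[0,\tau]$, and let $m_k(Y,G;\tau)$ be its dimension. Hodge theory shows that a closed $L^2$ form $f$ orthogonal to $\calH_k(Y,G;\tau)$ can be written
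\begin{equation}\label{hodge}
f=\dbar v,\qquad \norm v\le\tau^{-1/2}\norm f,
\end{equation}
where $v=\dbar^*\Box^{-1}f$ depends linearly on $f$.

The next statement is our substitute for the exactness of
\[
H^1(Y,L^k\otimes G(-S))\to H^1(Y,L^k\otimes G)\to H^1(S,L^k\otimes G).
\]

\begin{proposition}\label{exact}
Let $S\subset Y$ be a smooth hypersurface, and fix a Hermitian metric on $\calO(S)$. There is an exponent $b$ such that, for all $\tau_1,\tau_2\in(0,1]$,
\[
m_k(Y,G;k^{-b}\tau_1\tau_2)\le m_k(S,G|_S;\tau_1)+m_k(Y,G(-S);\tau_2).
\]
\end{proposition}

\begin{proof}
Set $\tau=k^{-b}\tau_1\tau_2$, with $b>0$ to be chosen, and let $f\in\calH_k(Y,G;\tau)$. By Lemma \ref{ell}, $|f|_j\lesssim\norm f$ for every $j$. We will impose two sets of linear conditions on $f$ and show that together they force $f=0$.

The pull-back $f_S$ of $f$ to $S$ is closed. Our first requirement is that it be orthogonal to $\calH_k(S,G|_S;\tau_1)$. Then (\ref{hodge}) gives $f_S=\dbar w$ on $S$. Since $\Box w=\dbar^*f_S$, Lemma \ref{ell} applied on $S$ yields
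\begin{equation}\label{wbound}
|w|_3\lesssim\tau_1^{-1/2}\norm f.
\end{equation}

We need to extend sections from $S$ to $Y$. Fix a tubular neighborhood of $S$, a cut-off function equal to one near $S$, and unitary identifications of the bundles over the neighborhood with the pull-backs of their restrictions to $S$. On $L^k$ we use the $k$-th power of the identification for $L$. The two connections on $L^k$ then differ by $k$ times a fixed one-form. So we obtain a linear extension operator, $e_k$, with $|e_kw|_j\lesssim|w|_j$.

Let $s$ be the canonical section of $\calO(S)$. At points of $S$ the form $f-\dbar e_kw$ annihilates $T^{0,1}S$, and so
\[
f-\dbar e_kw=a\,\overline{\nabla s}\quad\text{along $S$.}
\]
Here $a$ is a smooth section of $L^k\otimes G\otimes\overline{\calO(S)}{}^{-1}$ over $S$, and $|a|_2\lesssim|f|_2+|w|_3$. Define
\[
v_1=e_kw+\bar s\,e_ka.
\]
Then $f-\dbar v_1$ vanishes at every point of $S$. By (\ref{wbound}),
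\[
|v_1|_2+|f-\dbar v_1|_1\lesssim\tau_1^{-1/2}\norm f.
\]
Since $|s|$ is comparable to the distance to $S$, the quotient
\[
f'=(f-\dbar v_1)/s
\]
is a bounded form with values in $L^k\otimes G(-S)$, and $\norm{f'}\lesssim\tau_1^{-1/2}\norm f$. It is closed outside $S$. As it is bounded and $S$ has real codimension two, it is closed on $Y$ in the sense of distributions.

The form $f'$ depends linearly on $f$. Our second requirement is that it be orthogonal to $\calH_k(Y,G(-S);\tau_2)$. Then $f'=\dbar v_2$ with $\norm{v_2}\le\tau_2^{-1/2}\norm{f'}$. Putting $v=v_1+sv_2$, we arrive at
\[
f=\dbar v,\qquad \norm v\le k^{b_0}(\tau_1\tau_2)^{-1/2}\norm f,
\]
where $b_0\ge0$ does not depend on $b$. On the other hand, $\norm{\dbar^*f}^2\le\tau\norm f^2$. Therefore
\[
\norm f^2=\inner{v}{\dbar^*f}\le k^{b_0-b/2}\norm f^2.
\]
If $b>2b_0$ this implies $f=0$. The dimension of $\calH_k(Y,G;\tau)$ is thus at most the number of conditions we imposed.
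\end{proof}

\subsection{A projective model}
We return to a pair $(X,L)$ satisfying (\ref{qp}). The following is well known.

\begin{lemma}\label{model}
There exist a modification $\pi:Y\to X$ with $Y$ smooth and projective, an ample line bundle $A\to Y$, an integer $m\ge1$, and smooth hypersurfaces $S_1,\dots,S_r$ of $Y$, not necessarily distinct, such that
\begin{equation}\label{kod}
\pi^*L^m\cong A\otimes\calO(D),\qquad D=S_1+\dots+S_r.
\end{equation}
\end{lemma}

\begin{proof}
By the theorem of Siu and Demailly \cite{Si2,De2}, (\ref{qp}) implies that $L$ is big and $X$ is Moishezon. Hence $X$ has a smooth projective modification \cite[\S2.2]{MM}. On it, Kodaira's lemma \cite[\S2.2]{La} writes a multiple of $L$ as the sum of an ample divisor and an effective one. Take a log resolution of the effective divisor by blow-ups with smooth centers. The pull-back of the ample divisor, minus a suitable small effective exceptional $\mathbb Q$-divisor, is again ample. Clearing denominators gives (\ref{kod}), with $D$ supported on a divisor with simple normal crossings.
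\end{proof}

We will write $L$ and $E$ for their pull-backs to $Y$. We give $A$ a metric of positive curvature, and $\calO(D)$ the metric that makes (\ref{kod}) an isometry.

\subsection{Proof of Theorem \ref{Two}}
Fix a K\"ahler form $\omega_Y$. Replacing $m$, $A$ and $D$ by a common multiple, we may assume that $A\otimes E\otimes K_Y^{-1}$ has curvature at least $\omega_Y$. For $k\ge m$,
\[
L^k\otimes E(-D)\cong K_Y\otimes L^{k-m}\otimes\bigl(A\otimes E\otimes K_Y^{-1}\bigr).
\]
Since $L$ is semipositive, the Nakano inequality gives $\Box\ge1$ on $(0,1)$-forms with values in this bundle. In particular,
\[
m_k(Y,E(-D);1/2)=0.
\]

Choose metrics on the $r$ factors $\calO(S_i)$ whose product is the metric of $\calO(D)$, and let $G_i=E(-S_1-\dots-S_{i-1})$. Applying Lemma \ref{Bern} on $S_i$, which has dimension $n-1$, we get
\[
m_k(S_i,G_i|_{S_i};1)=O(k^{n-2}).
\]
We now use Proposition \ref{exact} with $\tau_1=1$ for $i=r,r-1,\dots,1$ in turn. The result is an exponent $N_0>0$ such that
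\begin{equation}\label{upstairs}
m_k(Y,E;k^{-N_0})\le Ck^{n-2}.
\end{equation}

It remains to descend to $X$. Suppose that $\calN_k(E,k^{-N})$ exceeds the left side of (\ref{upstairs}). Then there is a section $u\ne0$ on $X$, a sum of eigensections with eigenvalues in $(0,k^{-N}]$, such that the closed form $f=\pi^*\dbar u$ is orthogonal to $\calH_k(Y,E;k^{-N_0})$. Lemma \ref{ell} on $X$ gives
\[
\norm f_Y\lesssim|\dbar u|_0\lesssim\norm{\dbar u}_X\le k^{-N/2}\norm u_X.
\]
Solve $\dbar v=f$ as in (\ref{hodge}). The section $\pi^*u-v$ is holomorphic on $Y$, so it is the pull-back of a holomorphic section $\sigma$ on $X$. Now $u$ is orthogonal to $\sigma$, and the pull-back of the volume form of $X$ is bounded by a multiple of that of $Y$. Hence
\[
\norm u_X\le\norm{u-\sigma}_X\lesssim\norm v_Y\lesssim k^{(N_0-N)/2}\norm u_X.
\]
The implied exponents do not depend on $N$, so this is impossible when $N$ is large. \qed

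\subsection{The ruled surface}
For the examples of \S\ref{ruled} with $n=2$, the same argument determines the first eigenvalue up to a power of $k$.

\begin{proposition}\label{surface}
Let $t$ be irrational, $X=\bbP(B\oplus F(t))$ and $L=\calO(1)$. There is an $N$ such that, for all large $k$,
\[
k^{-N}\dz{kt}^2\le\lambda_k\le20\,\dz{kt}^2.
\]
Thus (\ref{poly}) holds if and only if $t$ is not a Liouville number.
\end{proposition}

\begin{proof}
The upper bound is Lemma \ref{weights}. For the lower bound, note that $\calO(Z)=L\otimes p^*B^{-1}$, and use the metric given by this identification. The bundle $L^2(-Z)=L\otimes p^*B$ has positive curvature. As in the previous proof, for some fixed $r$ we have $m_k(X,\calO(-rZ);1/2)=0$ whenever $k\ge2r$.

The curve $Z$ is isometric to $\Sigma$, and
\[
L^k(-jZ)|_Z\cong F((k-j)t)\otimes B^j.
\]
For $j\ge1$ the Nakano inequality bounds the Laplacian on $(0,1)$-forms with values in this bundle from below, by a positive constant independent of $k$. For $j=0$, (\ref{flat}) shows that it has no eigenvalues in $[0,\dz{kt}^2]$. Applying Proposition \ref{exact} $r$ times, we find that
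\[
m_k\bigl(X,\calO;k^{-N}\dz{kt}^2\bigr)=0
\]
for some $N$. This suffices, because $\dbar$ takes an eigensection with positive eigenvalue to a nonzero closed eigenform with the same eigenvalue.
\end{proof}

\section{The adjoint bundle}\label{adjoint}

We give $K_X$ the metric induced by $\omega$. Sections of $L^k\otimes K_X$ are then $L^k$-valued $(n,0)$-forms. Their $L^2$ norm is independent of $\omega$ and is preserved by modifications.

\subsection{The lower bound}
Let $\pi:Y\to X$ be as in Lemma \ref{model}, and choose the K\"ahler form so that $\omega_Y\ge\pi^*\omega$. Let $s_D$ be the canonical section of $\calO(D)$, scaled so that
\[
\psi=\frac1m\log|s_D|^2\le0.
\]
By the Poincar\'e--Lelong formula and (\ref{kod}), there is a $c_0>0$ such that
\[
\Theta+i\del\dbar\psi\ge c_0\,\omega_Y
\]
in the sense of currents. Fix $\beta\in(0,1]$ so small that $e^{-\beta\psi}$ is integrable on $Y$.

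Let $u$ be an eigensection of $L^k\otimes K_X$ with eigenvalue $\lambda>0$. We may assume that $\lambda\le1$. Normalize $u$ so that $f=\dbar u$ has norm one, which means that $\norm u^2=1/\lambda$. Then
\[
\mu=\pi^*\bigl(|f|_\omega^2\,dV_\omega\bigr)
\]
is a probability measure on $Y$. By Lemma \ref{ell}, its density with respect to the volume form of $Y$ is at most $k^b$, for a fixed $b$. If $0<\delta\le\beta$, Jensen's inequality gives
\[
\int_Ye^{-\delta\psi}\,d\mu\le\Bigl(\int_Ye^{-\beta\psi}\,d\mu\Bigr)^{\delta/\beta}\le\bigl(C_1k^b\bigr)^{\delta/\beta}.
\]
We take $k\ge3$ and $\delta=\beta/\log k$. The right side is then bounded by a constant $C_2$ independent of $k$.

Multiply the metric of $L^k$ on $Y$ by $e^{-\delta\psi}$. The curvature of the new metric is
\[
(k-\delta)\Theta+\delta(\Theta+i\del\dbar\psi)\ge c_0\delta\,\omega_Y.
\]
Pull $f$ back to $Y$ as an $L^k$-valued $(n,1)$-form. For forms of this type the measure $|f|^2\,dV$ decreases when the metric increases \cite{De1}, so
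\[
|\pi^*f|^2_{\omega_Y}\,dV_{\omega_Y}\le\mu.
\]
The H\"ormander--Demailly estimate for singular metrics \cite{De1} now provides an $(n,0)$-form $v$ with $\dbar v=\pi^*f$ and
\[
\norm v^2\le\int_Y|v|^2e^{-\delta\psi}\,dV_{\omega_Y}\le\frac1{c_0\delta}\int_Ye^{-\delta\psi}\,d\mu\le\frac{C_2}{c_0\beta}\log k.
\]
The holomorphic form $\pi^*u-v$ is the pull-back of a holomorphic form $\sigma$ on $X$. Since $u$ is orthogonal to $\sigma$,
\[
\frac1\lambda=\norm u^2\le\norm{u-\sigma}^2=\norm v^2\le\frac{C_2}{c_0\beta}\log k.
\]
This is the first assertion of Theorem \ref{Three}.

\subsection{Sharpness}
Let $(x,y)$ be affine coordinates on $\bbP^1\times\bbP^1$. Give $\calO(1,2)$ the smooth metric for which the standard frame $e$ has $|e|^2=e^{-\varphi}$, where
\[
\varphi=\log(1+|x|^2)+\log(1+|y|^4).
\]
Let $X$ be the blow-up of the point $(0,0)$, with any Hermitian metric, and let $L$ be the pull-back of $\calO(1,2)$. It satisfies (\ref{qp}). On the unit ball of $\bbC^2$,
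\begin{equation}\label{phi}
\tfrac12\bigl(|x|^2+|y|^4\bigr)\le\varphi\le|x|^2+|y|^4.
\end{equation}

Let $\chi$ be a smooth radial function supported in the unit ball and equal to one near the origin. Our test section is
\[
u=\chi\,\frac{\bar y}{|x|^2+|y|^2}\,dx\wedge dy\otimes e^k.
\]
The part of $X$ over the unit ball is covered by two charts, in each of which we restrict to $|z|\le1$. In these charts,
\begin{align*}
(x,y)&=(w,wz): & u&=\chi\,\frac{\bar z}{1+|z|^2}\,dw\wedge dz\otimes e^k,\\
(x,y)&=(wz,w): & u&=\chi\,\frac{1}{1+|z|^2}\,dz\wedge dw\otimes e^k.
\end{align*}
So $u$ is a smooth section of $L^k\otimes K_X$.

The rotations $y\mapsto e^{i\theta}y$, lifted so as to fix $e$, act unitarily on $L^k$-valued $(2,0)$-forms, and $u$ is invariant. A holomorphic section has the form $h(x,y)\,dx\wedge dy\otimes e^k$ with $h$ holomorphic on $\bbC^2$, so it involves only strictly positive weights. Therefore $u$ is orthogonal to the kernel of $\Box_k$, and
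\begin{equation}\label{ray}
\lambda_k(K_X)\le\norm{\dbar u}^2/\norm u^2.
\end{equation}

To bound the denominator, consider the following region in the second chart:
\[
k^{-1/2}\le|w|\le k^{-1/4},\qquad |wz|\le k^{-1/2}.
\]
On it $k\varphi\le2$ by (\ref{phi}), and $\chi=1$ if $k$ is large. Its Euclidean volume is
\[
\int_{k^{-1/2}\le|w|\le k^{-1/4}}\frac{\pi}{k|w|^2}\,dA(w)=\frac{\pi^2}{2}\,\frac{\log k}{k}.
\]
Hence $\norm u^2\ge c\,k^{-1}\log k$.

As for the numerator, $\varphi$ is bounded away from zero on the support of $d\chi$, so the term containing $\dbar\chi$ is exponentially small. The coefficient of the remaining term of $\dbar u$ is bounded in the first chart, and is $O(|z|)$ in the second. Using (\ref{phi}) and integrating in $w$ first, we bound the two contributions by constant multiples of
\[
\int_{|z|\le1}\int_{\bbC}e^{-k|w|^2/2}\,dA(w)\,dA(z)
\quad\text{and}\quad
\int_{|z|\le1}\int_{\bbC}|z|^2e^{-k|wz|^2/2}\,dA(w)\,dA(z).
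\]
Each of these integrals equals $2\pi^2/k$. Thus $\norm{\dbar u}^2\le C/k$, and (\ref{ray}) gives $\lambda_k(K_X)\le C/\log k$ for large $k$. This completes the proof of Theorem \ref{Three}. \qed

\begin{thebibliography}{99}

\bibitem{Be} B. Berndtsson, \emph{An eigenvalue estimate for the $\bar\partial$-Laplacian}, J. Differential Geom. \textbf{60} (2002), 295--313.

\bibitem{De1} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

\bibitem{De2} J.-P. Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier \textbf{35} (1985), no.~4, 189--229.

\bibitem{Do} H. Donnelly, \emph{Spectral theory for tensor products of Hermitian holomorphic line bundles}, Math. Z. \textbf{245} (2003), 31--35.

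\bibitem{HM} C.-Y. Hsiao and G. Marinescu, \emph{Asymptotics of spectral function of lower energy forms and Bergman kernel of semi-positive and big line bundles}, Comm. Anal. Geom. \textbf{22} (2014), 1--108.

\bibitem{Kh} A. Khintchine, \emph{\"Uber eine Klasse linearer diophantischer Approximationen}, Rend. Circ. Mat. Palermo \textbf{50} (1926), 170--195.

\bibitem{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, Berlin, 2004.

\bibitem{MM} X. Ma and G. Marinescu, \emph{Holomorphic Morse Inequalities and Bergman Kernels}, Progr. Math. 254, Birkh\"auser, Basel, 2007.

\bibitem{MS} G. Marinescu and N. Savale, \emph{Bochner Laplacian and Bergman kernel expansion of semipositive line bundles on a Riemann surface}, Math. Ann. \textbf{389} (2024).

\bibitem{Si1} Y.-T. Siu, \emph{A vanishing theorem for semipositive line bundles over non-K\"ahler manifolds}, J. Differential Geom. \textbf{19} (1984), 431--452.

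\bibitem{Si2} Y.-T. Siu, \emph{Some recent results in complex manifold theory related to vanishing theorems for the semipositive case}, Arbeitstagung Bonn 1984, Lecture Notes in Math. 1111, Springer, 1985, 169--192.

\bibitem{Ue} T. Ueda, \emph{On the neighborhood of a compact complex curve with topologically trivial normal bundle}, J. Math. Kyoto Univ. \textbf{22} (1983), 583--607.

\end{thebibliography}

\end{document}
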